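\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{de}[teo]{Definition}
\newtheorem{re}[teo]{Remark}

\title[Large data scattering for the defocusing gILW equation]{Large data scattering for the defocusing generalized intermediate long wave equation in the energy space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the defocusing intermediate long wave equation with nonlinearity $\partial_x(u^{k+1})$ is globally well-posed in the energy space $H^{1/2}(\R)$ and that all of its solutions scatter, at every depth and for every even $k\geq4$. This includes the quintic equation, which contains both the mass-critical KdV equation and the mass-critical Schr\"odinger equation as large-scale limits. The proof is by concentration-compactness, and relies on a version of Tao's monotonicity formula for a dispersion relation without homogeneity.
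\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the long-time behavior of the defocusing generalized intermediate long wave equation
\begin{equation}\label{gILW}
\partial_tu+\partial_xL_\delta u+\partial_x(u^{k+1})=0,\qquad (t,x)\in\R\times\R. \tag{gILW}
\end{equation}
Here $u$ is real-valued, $k$ is an even positive integer, $\delta>0$ is the depth, and $L_\delta$ is the Fourier multiplier
\[
\widehat{L_\delta f}(\xi)=\Big(\xi\coth(\delta\xi)-\frac1\delta\Big)\widehat f(\xi).
\]
With a quadratic nonlinearity, the equation was derived by Joseph \cite{Jo} and by Kubota, Ko and Dobbs \cite{KKD} for internal waves in a stratified fluid of finite depth. Waves much longer than $\delta$ disperse as in the Korteweg-de Vries equation, and waves much shorter than $\delta$ as in the Benjamin-Ono equation. We refer to \cite{Saut} for a survey.

Regular solutions of \eqref{gILW} preserve the mass and the energy
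\[
M[u]=\int_\R u^2\,dx,\qquad E[u]=\frac12\int_\R u\,L_\delta u\,dx+\frac1{k+2}\int_\R u^{k+2}\,dx .
\]
Since $k$ is even, they control the $H^{1/2}$ norm. There is no scaling symmetry, but the substitution
\begin{equation}\label{scale}
u(t,x)=\delta^{-1/k}v(\delta^{-2}t,\delta^{-1}x)
\end{equation}
reduces every depth to $\delta=1$.

The study of the Cauchy problem at finite depth goes back to Abdelouhab, Bona, Felland and Saut \cite{ABFS}. For higher powers, Han and Wang \cite{HW} constructed global solutions for small data in critical Besov spaces, and a local theory for a wide class of dispersions is given by Molinet and Tanaka \cite{MT}. For the generalized Benjamin-Ono equation, see \cite{MR,Ve}. Our aim is to describe the solutions of \eqref{gILW} for all data of finite energy.

Large data scattering for defocusing equations of KdV type rests on an observation of Tao \cite{Tao}: the center of energy moves strictly faster than the center of mass, so that no solution can stay localized. Together with the method of Kenig and Merle \cite{KM}, this led to the theorem of Dodson \cite{DKdV} for the mass-critical gKdV equation, which builds on work of Killip, Kwon, Shao and Visan \cite{KKSV}. Farah, Linares, Pastor and Visciglia \cite{FLPV} treated the supercritical gKdV equation, Kim and Kwon \cite{KK} the generalized Benjamin-Ono equation, and Campos, Linares and Santos \cite{CLS} the dispersions $|D|^\alpha\partial_x$ with $1<\alpha\le2$. In all of these works the dispersion is homogeneous. We are not aware of a large data scattering theorem for \eqref{gILW}.

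Our main result is the following.

\begin{teo}\label{main}
Let $\delta>0$ and let $k\geq4$ be even. Every real-valued $u_0\in H^{1/2}(\R)$ gives rise to a unique global solution $u$ of \eqref{gILW}, in the sense of Definition \ref{de:sol}. It obeys
\[
\|u\|_{L^{k+1}_xL^{2k+2}_t(\R\times\R)}\le C\big(\delta,k,\|u_0\|_{H^{1/2}}\big),
\]
and there are $u_\pm\in H^{1/2}(\R)$ such that
\[
\lim_{t\to\pm\infty}\big\|u(t)-e^{-t\partial_xL_\delta}u_\pm\big\|_{H^{1/2}}=0 .
\]
\end{teo}

The lack of homogeneity affects both halves of the argument. For a homogeneous dispersion, the group velocity is a constant multiple of the phase velocity, and Tao's inequality follows from the Gram matrix of three functions. At finite depth, the difference of the two velocities is the symbol of a second operator $\Gamma$, which appears in both currents. We use two properties of $\Gamma$. Its symbol is an increasing Lipschitz function of the phase velocity, which gives a covariance inequality. Moreover, $-\Gamma$ generates a jump process, which gives a convexity inequality of the type found by C\'ordoba and C\'ordoba \cite{CC}.

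Compactness is most delicate when $k=4$. A bounded sequence in $H^{1/2}$ may then tend to zero uniformly and still evolve nonlinearly, in two different ways. Very long waves follow the mass-critical gKdV equation. Wide wave packets follow the mass-critical Schr\"odinger equation, and their carrier frequency may or may not tend to zero. We control both by the theorems of Dodson \cite{DNLS,DKdV}, following the strategy used in \cite{Tao,KKSV} for gKdV and in \cite{KSV} for the Klein-Gordon equation.

Both steps require a perturbation theory for large solutions. At high frequency, local smoothing recovers exactly the derivative in the nonlinearity and leaves no small factor. For the Benjamin-Ono equation this is usually handled by a gauge transformation, as in \cite{Ve,KK}. We use instead that all linear waves travel to the right, which allows Gronwall's lemma to be applied in the space variable.

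Section \ref{s2} contains the linear and multilinear estimates, and Section \ref{s3} the well-posedness and perturbation theory. In Section \ref{s4} we show that a failure of Theorem \ref{main} would produce a solution that remains localized for all times. The properties of $\Gamma$ are proved in Section \ref{s5} and the monotonicity formula in Section \ref{s6}. Section \ref{s7} localizes this formula and excludes such a solution.

\begin{re}
We make no claim about uniformity of the bound in $\delta$. The cubic case $k=2$, where long-range effects are expected, is not covered.
\end{re}

\section{Notations and preliminaries}\label{s2}

By \eqref{scale} we take $\delta=1$. We write
\[
p=k+1,\qquad \ell(\xi)=\xi\coth\xi-1,\qquad \omega(\xi)=\xi\ell(\xi),\qquad L=\ell(D),\qquad V(t)=e^{-it\omega(D)},
\]
where $D=-i\partial_x$. Implicit constants may depend on $k$. We put $\langle x\rangle=(1+x^2)^{1/2}$ and $\Delta_hf=f(\cdot+h)-f$, and $\langle f,g\rangle$ is the $L^2$ pairing. For $N\in\{1,2,4,\dots\}$, $P_N$ is the smooth Littlewood-Paley projection to $|\xi|\sim N$, except that $P_1$ contains all frequencies $|\xi|\lesssim1$. We let $\widetilde P_N$ denote an enlarged projection, with $\widetilde P_NP_N=P_N$. For $N\ge2$ its kernel has mean zero.

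\begin{lem}[The symbol]\label{symbol}
The function $\ell$ is smooth and even, $1+\ell(\xi)\sim\langle\xi\rangle$, and $|\omega(\xi)-\xi^3/3|\lesssim|\xi|^5$. For $\xi>0$,
\[
0<\xi\ell''\le\ell'\le1,\qquad \omega'\sim\frac{\xi^2}{\langle\xi\rangle},\qquad \omega''\sim\ell'\sim\frac{\xi}{\langle\xi\rangle},\qquad |\omega'''|\lesssim\langle\xi\rangle^{-2}.
\]
\end{lem}

\begin{proof}
We have $\ell''=2\ell/\sinh^2\xi>0$. The expansion
\begin{equation}\label{series}
\ell(\xi)=\sum_{n\ge1}\frac{2\xi^2}{\xi^2+\pi^2n^2}
\end{equation}
shows that $\ell'/\xi$ decreases on $(0,\infty)$, that is, $\xi\ell''\le\ell'$. The rest follows from $\ell=\xi^2/3+O(\xi^4)$ and from the exponential decay of $\ell-\xi+1$ and its derivatives at $+\infty$.
\end{proof}

The first two estimates below are those of Kenig, Ponce and Vega \cite{KPV}. For $N\in2^{\Z}$, let $f_{[N]}$ be the sharp restriction of $f$ to the frequencies $N\le|\xi|<2N$.

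\begin{lem}[Homogeneous estimates]\label{free}
For $c\in\R$ and $N\in2^\Z$,
\begin{align}
\sup_y\int|V(t)f(y+ct)|^2\,dt&\lesssim\int\frac{|\widehat f(\xi)|^2}{|\omega'(\xi)-c|}\,d\xi,\label{smooth}\\
\|V(t)f_{[N]}\|_{L^4_xL^\infty_t}&\lesssim N^{1/4}\|f_{[N]}\|_{L^2},\label{max}\\
\Big\|V(t)\sum_{N\le1}f_{[N]}\Big\|_{L^5_xL^{10}_t}^5&\lesssim\|f\|_{L^2}^2\sup_{N\le1}\|V(t)f_{[N]}\|^3_{L^5_xL^{10}_t}\lesssim\|f\|_{L^2}^5.\label{refined}
\end{align}
\end{lem}

\begin{proof}
For \eqref{smooth}, change variables and apply Plancherel's theorem on each of the at most three intervals where $\omega(\xi)-c\xi$ is monotone.

Since $\xi\omega''\sim\omega'$, van der Corput's lemma bounds the kernel of $V(t)$ at frequency $N$ by $C(N/|x|)^{1/2}$, uniformly in $t$. Then \eqref{max} follows from the $TT^*$ argument and the Hardy-Littlewood-Sobolev inequality.

Let $N\le1$ and $u_N=V(t)f_{[N]}$. H\"older's inequality between \eqref{smooth} and \eqref{max} gives
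\[
\|u_N\|_{L^5_xL^{10}_t}+N^{1/4}\|u_N\|_{L^{20/3}_xL^5_t}\lesssim\|f_{[N]}\|_{L^2}.
\]
Expand $(\sum u_N)^5$ in $L^1_xL^2_t$, with frequencies $N_1\le\dots\le N_5$. Place $u_{N_1}$ in $L^4_xL^\infty_t$, $u_{N_5}$ in $L^{20/3}_xL^5_t$, and the other factors in $L^5_xL^{10}_t$. This gains $(N_1/N_5)^{1/4}$, and Schur's test yields \eqref{refined}.
\end{proof}

\begin{de}\label{spaces}
On a time interval $I$ we set
\begin{align*}
\|w\|_{X_1}&=\|w\|_{L^\infty_tL^2_x}+\|w\|_{L^4_xL^\infty_t}+\|w\|_{L^5_xL^{10}_t}+\|\partial_xw\|_{L^{20/3}_xL^5_t},\\
\|w\|_{X_N}&=\|w\|_{L^\infty_tL^2_x}+N^{-1/4}\|w\|_{L^4_xL^\infty_t}+N^{1/2}\|w\|_{L^\infty_xL^2_t}\qquad(N\ge2).
\end{align*}
The resolution space $X^s(I)\subset C(I;H^s)$, the space $Y(I)$ for the nonlinearity, and the scattering space $S(I)$ have the norms
\[
\|w\|_{X^s}^2=\sum_NN^{2s}\|P_Nw\|_{X_N}^2,\qquad \|F\|_Y^2=\sum_NN\|P_NF\|^2_{L^1_xL^2_t},\qquad \|w\|_S=\|w\|_{L^p_xL^{2p}_t}.
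\]
For coefficients we use $[a]_q=\sup_{0<|h|\le1}|h|^{-7/8}\|\Delta_ha\|_{L^q_xL^2_t}$ and
\[
\|a\|_{S_*}=\|a\|_{L^{p/k}_xL^{2p/k}_t},\qquad \|a\|_{\mathcal Z}=\|a\|_{L^1_xL^\infty_t}+\|a\|_{L^2_xL^\infty_t}+[a]_{4/3}+\|a\|_{S_*}.
\]
\end{de}

By the inequalities of H\"older and Bernstein, for $q\ge4$ and $r\ge5$,
\begin{equation}\label{emb}
\|P_Nw\|_{L^q_xL^\infty_t}\lesssim N^{\frac12-\frac1q}\|P_Nw\|_{X_N},\qquad \|P_Nw\|_{L^r_xL^{2r}_t}\lesssim N^{\frac12-\frac2r}\|P_Nw\|_{X_N}.
\end{equation}
Thus $X^{1/2}$ controls these norms of $w$ for finite $q$ and $r$, and
\begin{equation}\label{interp}
\|w\|_S\lesssim\|w\|_{X^0}^{4/p}\|w\|_{X^{1/2}}^{1-4/p}.
\end{equation}
For $N\geq 2$, the kernel $K_N$ of $\widetilde P_N$ has mean zero and satisfies $N|K_N(h)|\lesssim h^{-2}$. Hence
\begin{equation}\label{diff}
\|w\|_{X^{1/2}}^2\lesssim\|w\|_{X^0}^2+\int_\R\|\Delta_hw\|_{X^0}^2\,\frac{dh}{h^2}.
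\end{equation}
Finally, for $q<\infty$ the quantity $\|w\|_{L^q_xL^{2q}_t(I)}^{2q}$ is continuous and superadditive in $I$, by Minkowski's inequality. So a bound in $S$ or in $S_*$ lets us divide $I$ into a controlled number of intervals on which that norm is small.

\begin{lem}[Inhomogeneous estimates]\label{inhom}
For $N\ge2$ and $x\in\R$,
\begin{equation}\label{oneside}
\Big\|\int_{t_0}^tV(t-t')\partial_x\widetilde P_NF(t')\,dt'\,(x)\Big\|_{L^2(t>t_0)}\lesssim\int\frac{\|F(\cdot,y)\|_{L^2_t}}{\langle N(y-x)_+\rangle}\,dy .
\end{equation}
If $\partial_tw+\partial_xLw=\partial_xF+G$ on $I\ni t_0$, then for all $N\ge1$,
\begin{equation}\label{lin}
\|P_Nw\|_{X_N}\lesssim\|P_Nw(t_0)\|_{L^2}+N^{1/2}\|P_NF\|_{L^1_xL^2_t}+\|P_NG\|_{L^1_tL^2_x}.
\end{equation}
\end{lem}

\begin{proof}
Extend $F$ by zero to $t<t_0$, and let $\chi_N$ be the symbol of $\widetilde P_N$. On the temporal mode $e^{-i\tau t}$, the operator in \eqref{oneside} is the multiplier
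\[
\frac{\xi\chi_N(\xi)}{\omega(\xi)-\tau-i0}=\frac{m(\xi)}{\xi-\xi_\tau-i0},\qquad m=\frac{\xi\chi_N}{q},\qquad q(\xi)=\int_0^1\omega'(\xi_\tau+s(\xi-\xi_\tau))\,ds,
\]
where $\omega(\xi_\tau)=\tau$. For $|\xi|\sim N$, Lemma \ref{symbol} gives $q\gtrsim N$, $|q'|\lesssim1$ and $|q''|\lesssim N^{-1}$, uniformly in $\tau$. Therefore $|m^\vee(x)|\lesssim N\langle Nx\rangle^{-2}$. The kernel of the multiplier is the convolution of $m^\vee$ with $ie^{ix\xi_\tau}\one_{x>0}$. It is thus $O(1)$ for $x>0$ and $O(\langle Nx\rangle^{-1})$ for $x<0$. Plancherel's theorem and Minkowski's inequality give \eqref{oneside}.

In \eqref{lin}, the datum and $G$ are handled by Lemma \ref{free}. The dual of \eqref{smooth} is
\begin{equation}\label{dual}
\Big\|\int_JV(-t)\partial_xP_NF\,dt\Big\|_{L^2}\lesssim N^{1/2}\|P_NF\|_{L^1_xL^2_t(J)},
\end{equation}
which gives the $L^\infty_tL^2_x$ bound. The $L^\infty_xL^2_t$ bound is \eqref{oneside}, together with the symmetry $(t,x)\mapsto(-t,-x)$. The other components follow from \eqref{dual}, Lemma \ref{free}, and the Christ-Kiselev lemma for reversed norms \cite{MR,BP}. The latter states that boundedness from $L^1_xL^2_t$ to $L^q_xL^r_t$ is preserved under the truncation $t'<t$ when $\min(q,r)>2$.
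\end{proof}

\begin{lem}[Nonlinear estimates]\label{nonlin}
We have
\begin{align}
\|u_1\cdots u_k\|_{\mathcal Z}\lesssim\prod_{j\le k}\|u_j\|_{X^{1/2}},&\qquad [u_1\cdots u_p]_1\lesssim\prod_{j\le p}\|u_j\|_{X^{1/2}},\label{prod}\\
\|F\|_Y&\lesssim\|F\|_{L^1_xL^2_t}+\|F\|_{L^1_xL^2_t}^{3/7}[F]_1^{4/7},\label{Yint}\\
\|P_N(aP_{N'}w)\|_{L^1_xL^2_t}&\lesssim(N')^{-5/8}[a]_{4/3}\|w\|_{X^0}\qquad(N'>8N),\label{hh}\\
\|P_N(aw)-aP_Nw\|_{L^1_xL^2_t}&\lesssim N^{-5/8}[a]_{4/3}\|w\|_{X^0},\label{comm}\\
\|aw\|_Y&\lesssim\|a\|_{\mathcal Z}\|w\|_{X^0}.\label{aw}
\end{align}
\end{lem}

\begin{proof}
By \eqref{emb} and H\"older's inequality, \eqref{prod} reduces to the bound
\[
\|u_1\cdots u_{k-1}\Delta_hu\|_{L^{4/3}_xL^2_t}\lesssim|h|^{7/8},\qquad |h|\le1,
\]
for unit vectors of $X^{1/2}$. For $P_1u$, use $\|\Delta_hP_1u\|_{L^{20/3}_xL^5_t}\lesssim|h|$ and place each $u_j$ in $L^r_xL^{2r}_t$ with $r=5(k-1)/3$. For the remaining part, use
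\[
\sum_{N\ge2}\|\Delta_hP_Nu\|_{L^\infty_xL^2_t}\lesssim\sum_{N\ge2}\min(|h|,N^{-1})\lesssim|h|^{7/8}
\]
and place each $u_j$ in $L^q_xL^\infty_t$ with $q=4(k-1)/3$.

For $N\ge2$ we have $\|\widetilde P_Na\|_{L^q_xL^2_t}\lesssim N^{-7/8}[a]_q$. This gives \eqref{Yint}. It also gives \eqref{hh}, where only frequencies $\sim N'$ of $a$ contribute and $\|P_{N'}w\|_{L^4_xL^\infty_t}\le(N')^{1/4}\|w\|_{X^0}$.

Let $w'$ be the sum of the $P_{N'}w$ with $N'\le8N$. Then $P_N(aw')-aP_Nw'$ is the integral of $\Delta_{-h}a\cdot w'(\cdot-h)$ against the kernel of $P_N$. Its norm is therefore $O(N^{-7/8}N^{1/4}[a]_{4/3}\|w\|_{X^0})$. Adding \eqref{hh} we get \eqref{comm}.

Lastly, \eqref{aw} follows from \eqref{comm}. Indeed, $\|aP_1w\|_{L^1_xL^2_t}\le\|a\|_{S_*}\|P_1w\|_S$, while for $N\ge2$ we have $\|aP_Nw\|_{L^1_xL^2_t}\le\|a\|_{L^1_xL^\infty_t}\|P_Nw\|_{L^\infty_xL^2_t}$.
\end{proof}

\section{The well-posedness theory}\label{s3}

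\begin{de}\label{de:sol}
A global solution of \eqref{gILW} is a real-valued distributional solution that belongs to $X^{1/2}(I)$ for every compact interval $I$.
\end{de}

Everything in this section is derived from one estimate for the linear equation
\begin{equation}\label{lineq}
\partial_tw+\partial_xLw+\partial_x(aw)=\partial_xF+G .
\end{equation}

\begin{prop}\label{key}
Let $w\in X^0(I)$ solve \eqref{lineq} with $\|a\|_{\mathcal Z}\le B$. Fix $t_0\in I$ and put
\[
d=\|w(t_0)\|_{L^2}+\|F\|_Y+\|G\|_{L^1_tL^2_x}.
\]
Then $\|w\|_{X^0}\le C(B)d$. Moreover, there is $\eta(B)>0$ such that $\|a\|_{S_*}\le\eta(B)$ implies
\begin{equation}\label{keyest}
\|w\|_{X^0}\le C\exp\big(C\|a\|_{L^1_xL^\infty_t}\big)\,d,
\end{equation}
with $C$ independent of $B$.
\end{prop}

\begin{proof}
The first claim follows from the second by subdividing $I$. By symmetry we may assume $t_0=\min I$. Let $z$ solve \eqref{lineq} with $a=0$ and $z(t_0)=w(t_0)$, so that $\|z\|_{X^0}\lesssim d$. Put
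\[
\alpha(x)=\|a(\cdot,x)\|_{L^\infty_t},\qquad m_N(x)=\|P_Nw(\cdot,x)\|_{L^2_t},\qquad b_N=N^{-1/2}\|P_Nz\|_{X_N}+BN^{-5/8}\|w\|_{X^0}.
\]
For $N\ge2$, \eqref{oneside} and \eqref{comm} give
\[
m_N(x)\lesssim b_N+\int_{-\infty}^x\alpha\,m_N\,dy+BN^{-1/2}\sup m_N ,
\]
where the last term comes from Cauchy-Schwarz on $y>x$. We apply Gronwall's lemma in $x$. If $N\ge N_0(B)$, the last term can then be absorbed, and $\sup m_N\lesssim e^{C\|\alpha\|_{L^1}}b_N$. By \eqref{comm} again,
\[
N^{1/2}\|P_N(aw)\|_{L^1_xL^2_t}\lesssim e^{C\|\alpha\|_{L^1}}\big(\|P_Nz\|_{X_N}+BN^{-1/8}\|w\|_{X^0}\big),\qquad N\ge N_0.
\]
For $N<N_0$ and any $N_1\ge8N_0$, we split $w$ at frequency $N_1$. Then \eqref{emb} and \eqref{hh} give
\[
\|P_N(aw)\|_{L^1_xL^2_t}\lesssim\big(\eta N_1^{1/2}+BN_1^{-5/8}\big)\|w\|_{X^0}.
\]
Insert these bounds into \eqref{lin}. Choosing $N_0$ large, then $N_1$ large, then $\eta$ small, we absorb all terms containing $\|w\|_{X^0}$ and obtain \eqref{keyest}.
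\end{proof}

\begin{teo}[Global well-posedness and scattering criterion]\label{gwp}
Each real $u_0\in H^{1/2}$ generates a unique global solution $u$. On compact intervals it is the limit in $X^{1/2}$ of solutions in $C(\R;H^\infty)$, and it conserves $M$ and $E$. For every interval $I$ and every $t_0\in I$,
\begin{equation}\label{apriori}
\|u\|_{X^{1/2}(I)}\le C\big(\|u_0\|_{H^{1/2}},\|u\|_{S(I)}\big)\|u(t_0)\|_{H^{1/2}}.
\end{equation}
If $\|u\|_{S(\R_\pm)}<\infty$, then $u$ scatters in $H^{1/2}$ as $t\to\pm\infty$.
\end{teo}

\begin{proof}
Since $\partial_xL$ is skew-adjoint, the classical energy method (see \cite{ABFS}) gives local solutions for $H^\infty$ data. They can be continued as long as the $H^2$ norm stays bounded, and they conserve $M$ and $E$. Let $u$ be such a solution on a compact interval $I$, and let $A$ bound its $H^{1/2}$ norm. By \eqref{lin} with $G=-\partial_x(u^p)$, all of its $X^s$ norms are finite. They depend continuously on the interval.

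\underline{Step 1}: \emph{The a priori bound.} Suppose that $\|u\|_{X^{1/2}}\le2K$ and $\|u\|_S\le\eta$. By \eqref{emb}, and by \eqref{lin} with $F=-u^p$ at frequencies below $N_0$,
\[
\|u\|_{L^k_xL^\infty_t}\lesssim A+N_0\eta^p+N_0^{-1/k}K\lesssim A+1
\]
if $N_0$ is large and $\eta$ is small in terms of $K$. The functions $u$ and $\Delta_hu$ solve \eqref{lineq} with $F=G=0$. The coefficients are $u^k$ and $\sum_{j=0}^ku^ju(\cdot+h)^{k-j}$, respectively. For smaller $\eta$, \eqref{prod} and \eqref{keyest} therefore give
\begin{equation}\label{trans}
\|u\|_{X^0}\le C(A)\|u(t_0)\|_{L^2},\qquad\|\Delta_hu\|_{X^0}\le C(A)\|\Delta_hu(t_0)\|_{L^2},
\end{equation}
with $C(A)$ independent of $K$. By \eqref{diff}, $\|u\|_{X^{1/2}}\le C(A)\|u(t_0)\|_{H^{1/2}}$. Taking $K=K(A)$ large, a continuity argument removes the assumption involving $K$. Subdivision then yields \eqref{apriori}. Since $\|u\|_{S(I)}\le|I|^{1/(2p)}\|u\|_{L^p_xL^\infty_t}$, a second continuity argument and iteration give $\|u\|_{X^{1/2}(I)}\le C(A,|I|)$.

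\underline{Step 2}: \emph{Smooth solutions are global.} The function $\partial_xu$ solves \eqref{lineq} with $a=pu^k$. Hence $\|u\|_{X^1}\le C(A,|I|)\|u_0\|_{H^1}$. The function $\partial_x^2u$ solves the same equation with $F=-pk\,u^{k-1}(\partial_xu)^2$. On a bounded interval, for $|h|\le1$,
\begin{gather*}
\|\partial_xu\|_{L^\infty_xL^2_t}+|h|^{-5/8}\|\Delta_hu\|_{L^4_xL^\infty_t}\lesssim\|u\|_{X^1},\\
|h|^{-5/8}\|\Delta_h\partial_xu\|_{L^\infty_xL^2_t}\lesssim\|u\|_{X^{5/4}},\qquad\|\partial_xu\|_{L^4_xL^\infty_t}\lesssim\|u\|_{X^{3/2}}.
\end{gather*}
By H\"older's inequality and interpolation between $X^1$ and $X^2$,
\[
\|F\|_Y\lesssim\|F\|_{L^1_xL^2_t}+\sup_{|h|\le1}|h|^{-5/8}\|\Delta_hF\|_{L^1_xL^2_t}\le C(|I|,\|u\|_{X^1})\|u\|_{X^2}^{3/4}.
\]
Proposition \ref{key} now bounds $\|u\|_{X^2(I)}$ in terms of $|I|$ and $\|u_0\|_{H^2}$, so $u$ is global.

\underline{Step 3}: \emph{Rough data.} The difference of two solutions solves \eqref{lineq}, which gives uniqueness. It also shows that the solutions with data $\one_{|D|\le n}u_0$ form a Cauchy sequence in $X^0(I)$. By \eqref{trans}, \eqref{diff} and dominated convergence, they converge in $X^{1/2}(I)$. The conservation laws and \eqref{apriori} pass to the limit.

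Suppose finally that $\|u\|_{S(\R_+)}<\infty$. By \eqref{dual}, each $V(-t)P_Nu(t)$ converges in $L^2$ as $t\to+\infty$. Since $\sum_NN\|P_Nu\|_{L^\infty_tL^2_x}^2<\infty$ by \eqref{apriori}, $V(-t)u(t)$ converges in $H^{1/2}$. Negative times are treated in the same way.
\end{proof}

\begin{cor}[Small data]\label{small}
If $\|u_0\|_{H^{1/2}}$ is small enough, then
\[
\|u\|_{X^{1/2}(\R)}\lesssim\|u_0\|_{H^{1/2}},\qquad \|u-V(t)u_0\|_{X^{1/2}(\R)}\lesssim\|u_0\|_{H^{1/2}}^p.
\]
\end{cor}

\begin{proof}
The first bound follows from \eqref{apriori} and \eqref{interp} by continuity. For the second, apply \eqref{lin} and \eqref{aw} to the equations for $u$ and $\Delta_hu$, and use \eqref{trans} and \eqref{diff}.
\end{proof}

In the next statement, the data only need to be close in $L^2$.

\begin{prop}[Long-time perturbation]\label{stab}
Given $B,\eps>0$, there is $\eps'>0$ with the following property. Let $u$ be a global solution, and let $\tilde u$ be real-valued with
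\[
\partial_t\tilde u+\partial_xL\tilde u+\partial_x(\tilde u^p)=\partial_xF+G\quad\text{on }I\ni t_0.
\]
Suppose that $\|u(t_0)\|_{H^{1/2}}+\|\tilde u\|_{X^{1/2}(I)}+[F]_1\le B$ and
\[
\|u(t_0)-\tilde u(t_0)\|_{L^2}+\|F\|_{L^1_xL^2_t}+\|G\|_{L^1_tL^2_x}\le\eps'.
\]
Then $\|u-\tilde u\|_{X^0(I)}+\|u-\tilde u\|_{S(I)}\le\eps$.
\end{prop}

\begin{proof}
Consider a compact subinterval containing $t_0$ on which $\|u-\tilde u\|_S\le1$. There \eqref{apriori} bounds $u$ in $X^{1/2}$. By \eqref{prod}, \eqref{Yint} and Proposition \ref{key}, $\|u-\tilde u\|_{X^0}\le C(B)(\eps')^{3/7}$. By \eqref{interp}, $\|u-\tilde u\|_S$ is small as well. We conclude by continuity.
\end{proof}

The choice $\tilde u=V(t-t_0)u(t_0)$, $F=\tilde u^p$ gives the following.

\begin{cor}\label{quiet}
Let $\|u(t_0)\|_{H^{1/2}}\le B$ and $t_0\in I$. If $\|V(t-t_0)u(t_0)\|_{S(I)}$ is small enough in terms of $B$ and $\eps$, then
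\[
\|u\|_{S(I)}+\sup_{t\in I}\|u(t)-V(t-t_0)u(t_0)\|_{L^2}\le\eps .
\]
\end{cor}

\section{The minimal counterexample}\label{s4}

Let $\A=M+E$ and define
\[
A_c=\sup\Big\{A\ge0:\ \sup_{\A[u]\le A}\|u\|_{S(\R)}<\infty\Big\},
\]
where $u$ ranges over global solutions. Corollary \ref{small} shows that $A_c>0$. By Theorem \ref{gwp}, Theorem \ref{main} follows once we know that $A_c=\infty$. This section is devoted to the next statement.

\begin{prop}\label{critical}
If $A_c<\infty$, there are a global solution $u_c$, a function $x:\R\to\R$ and $R_0>0$ such that
\begin{equation}\label{loc}
\inf_{t\in\R}\int_{|x-x(t)|\le R_0}u_c^{k+2}(t,x)\,dx>0 .
\end{equation}
\end{prop}

\subsection{Frames}

We first list the ways in which a free wave can concentrate in $S(\R)$.

\begin{de}
A \emph{frame} is a sequence $(\lambda_n,\xi_n,t_n,x_n)$, with $\xi_n\ge0$ convergent, together with a time scale $\tau_n$, of one of the following types:
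\begin{itemize}
\item[(I)] $\lambda_n=\tau_n=1$, $\xi_n=0$, and either $t_n\equiv0$ or $t_n\to\pm\infty$;
\item[(II)] $\lambda_n\to\infty$, $\xi_n=0$, and $\tau_n=\lambda_n^3$;
\item[(III)] $\lambda_n\xi_n\to\infty$ and $\tau_n=2\lambda_n^2/\omega''(\xi_n)\sim\lambda_n^2/\xi_n$.
\end{itemize}
Types (II) and (III) are allowed only when $k=4$. We also require that $t_n/\tau_n$ converge in $[-\infty,\infty]$. To a frame we attach the unitary operators $G_n=V(-t_n)g_n$ on $L^2(\R;\mathbb C)$, where
\[
g_n\phi(x)=\lambda_n^{-1/2}e^{i\xi_n(x-x_n)}\phi\Big(\frac{x-x_n}{\lambda_n}\Big).
\]
Two frames are \emph{orthogonal} if $G_n^{-1}G_n'\to0$ in the weak operator topology.
\end{de}

Below, constants may depend on $\lim\xi_n$, and $n$ is large. In the variables
\[
s=\frac{t-t_n}{\tau_n},\qquad y=\frac{x-x_n-\omega'(\xi_n)(t-t_n)}{\lambda_n},\qquad\theta=\xi_n(x-x_n)-\omega(\xi_n)(t-t_n),
\]
we have
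\begin{equation}\label{framewave}
V(t)G_n\phi=\lambda_n^{-1/2}e^{i\theta}\big(e^{-is\Omega_n(D)}\phi\big)(y),\qquad \Omega_n(\eta)=\tau_n\Big[\omega\Big(\xi_n+\frac\eta{\lambda_n}\Big)-\omega(\xi_n)-\omega'(\xi_n)\frac\eta{\lambda_n}\Big].
\end{equation}
The functions $\Omega_n$ converge in $C^3_{\rm loc}$ to $\Omega(\eta)=\omega(\eta)$, $\eta^3/3$ or $\eta^2$, according to the type. Let $\mathcal D$ be the dense set of $\phi\in L^2$ with $\widehat\phi\in C_c^\infty(\R\setminus\{0\})$. By van der Corput's lemma and integration by parts,
\begin{equation}\label{decay}
|e^{-is\Omega_n(D)}\phi(y)|\lesssim_\phi\min\big(\langle s\rangle^{-1/2},\langle s\rangle^2\langle y\rangle^{-2}\big),\qquad\phi\in\mathcal D.
\end{equation}

Let $\chi_n^K=\lambda_n^{-1/2}\one_{\{|s|,|y|\le K\}}$. On its support, $x$ ranges over an interval of length $O(K(\lambda_n+\omega'(\xi_n)\tau_n))$. By Lemma \ref{symbol}, $(\lambda_n+\omega'(\xi_n)\tau_n)\tau_n\lesssim\lambda_n^4$. Cauchy-Schwarz in $x$ thus gives
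\begin{equation}\label{box}
\|\lambda_n^{-1/2}\one_{\Sigma}(s,y)\|_S^p\lesssim(K|\Sigma|)^{1/2}\qquad\text{for measurable }\Sigma\subset[-K,K]^2.
\end{equation}
We say that a bounded sequence $(v_n)$ in $S(\R)$ is \emph{carried} by the frame if
\[
\lim_{K\to\infty}\limsup_{n\to\infty}\big\|(|v_n|-K\chi_n^K)_+\big\|_{S(\R)}=0 .
\]
This property is preserved by sums, by pointwise domination, and by approximation in $\limsup_n\|\cdot\|_S$. By \eqref{box} and a dyadic decomposition in $y$, it holds for $\lambda_n^{-1/2}\langle y\rangle^{-2}\one_{|s|\le T}$.

\begin{lem}\label{frames}
\begin{itemize}
\item[(a)] If $\phi\in\mathcal D$, then $V(t)G_n\phi$ is carried by the frame.
\item[(b)] If two frames are not orthogonal, then $G_n^{-1}G_n'$ converges strongly along a subsequence. If the second frame has type (III), then $G_n^{-1}\overline{G_n'\phi}\rightharpoonup0$ for all $\phi$, whatever the first frame is.
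\item[(c)] If $(v_n)$ and $(v_n')$ are carried by orthogonal frames, then $\|v_nv_n'\|_{L^{p/2}_xL^p_t}\to0$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For type (I), these are translates of a fixed element of $S(\R)$. Otherwise $p=5$. By \eqref{decay} it suffices to consider $|s|\ge T$. There \eqref{decay} and conservation of the $L^2$ norm bound the sixth power of the $L^6_{t,x}$ norm by $C\tau_n\lambda_n^{-2}T^{-1}$. By \eqref{max}, the $L^4_xL^\infty_t$ norm is $O((\xi_n+\lambda_n^{-1})^{1/4})$. Since
\begin{equation}\label{holder}
\|v\|_{L^5_xL^{10}_t}\le\|v\|_{L^4_xL^\infty_t}^{2/5}\|v\|_{L^6_{t,x}}^{3/5}
\end{equation}
and $(\xi_n+\lambda_n^{-1})\tau_n\lesssim\lambda_n^2$, the $S$ norm on $|s|\geq T$ is $O(T^{-1/10})$.

(b) Suppose that $|\langle G_n\psi,G_n'\phi\rangle|\ge c>0$ along a subsequence, with $\phi,\psi\in\mathcal D$. Comparing the sizes and supports of the Fourier transforms, we find $\lambda_n\sim\lambda_n'$ and $\lambda_n|\xi_n-\xi_n'|\lesssim1$. After a further extraction,
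\[
G_n^{-1}G_n'=e^{i\theta_n}e^{-iy_nD}e^{-is_n\Omega_n(D)}h_n,
\]
where $h_n$ is a strongly convergent sequence of dilations and modulations. By \eqref{decay}, first $s_n$ and then $y_n$ must be bounded. This proves the first claim. For $\overline{G_n'\phi}$, the same comparison would give $\lambda_n'(\xi_n+\xi_n')\lesssim1$, which is impossible for type (III).

(c) It suffices to treat $v_n=\chi_n^K$ and $v_n'=(\chi_n^K)'$. Choose $0\neq\phi\in\mathcal D$ with $\widehat\phi\ge0$ supported close enough to the origin, and put $\psi_n=G_n'\phi$. Then $(\chi^K_n)'\lesssim|V(t)\psi_n|$ by \eqref{framewave}. Both $G_n^{-1}\psi_n$ and $G_n^{-1}\overline{\psi_n}$ tend weakly to zero. For the latter we use (b) in type (III), and otherwise that $G_n'$ commutes with conjugation.

We claim that $\lambda_n^{1/2}V(t)\psi_n\to0$ in measure on $[-K,K]^2$, in the variables $(s,y)$ of the first frame. Fix $R\ge1$. The contribution of the frequencies with $\big||\xi|-\xi_n\big|\le R/\lambda_n$ tends to zero pointwise, by the weak convergence. At all other frequencies $|\omega'(\xi)-\omega'(\xi_n)|\gtrsim R\lambda_n/\tau_n$. By \eqref{smooth}, their contribution is $O(R^{-1/2})$ in $L^\infty_yL^2_s$. The claim follows.

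Let $\Sigma_n$ be the subset of $[-K,K]^2$ where $\lambda_n^{1/2}|V(t)\psi_n|>\eps$. Then
\[
\|\chi_n^K\,V(t)\psi_n\|_{L^{p/2}_xL^p_t}\le\eps\|\chi^K_n\|_S^2+\|\lambda_n^{-1/2}\one_{\Sigma_n}\|_S\|V(t)\psi_n\|_S,
\]
and \eqref{box} finishes the proof.
\end{proof}

\subsection{Linear profile decomposition}

We shall use the following inequality from B\'egout and Vargas \cite[Theorem 1.3]{BV}, in which $J$ runs over all dyadic intervals:
\begin{equation}\label{BV}
\sum_Jc_J^{5/2}\lesssim\|f\|_{L^2}^{5/2},\qquad c_J=|J|^{-1/6}\|\widehat f\|_{L^{3/2}(J)}.
\end{equation}
The next proof follows the usual route to refined Strichartz inequalities; see \cite{BV,Shao}.

\begin{lem}[Inverse Strichartz inequality]\label{inverse}
Let $f_n$ be real-valued, with $\|f_n\|_{H^{1/2}}\le A$ and $\|V(t)f_n\|_{S(\R)}\ge\eps$. Along a subsequence, there is a frame such that $G_n^{-1}f_n\rightharpoonup\phi$ in $L^2$ and $\|\phi\|_{L^2}\ge c(\eps,A)>0$.
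\end{lem}

\begin{proof}
Constants here depend on $\eps$ and $A$, and we omit the index $n$. By \eqref{emb}, there is $N_0\lesssim1$ such that the frequencies above $N_0$ contribute at most $\eps/2$ to the $S$ norm.

If $k>4$, then $\|v\|_S\le\|v\|_{L^5_xL^{10}_t}^{5/p}\|v\|_{L^\infty}^{1-5/p}$. Hence $\|V(t)\one_{|D|\le N_0}f\|_{L^\infty_{t,x}}\gtrsim1$, which gives a frame of type (I). A convergent sequence $t_n$ can be absorbed into $\phi$.

Let $k=4$. By \eqref{refined} and \eqref{holder}, there is a dyadic $N\le N_0$ such that $v=V(t)\one_{[N,2N)}(D)f$ satisfies $N^{1/3}\|v^2\|_{L^3_{t,x}}\gtrsim1$. On the triangle $N\le\eta<\xi<2N$, the map $(\xi,\eta)\mapsto(\xi+\eta,\omega(\xi)+\omega(\eta))$ is injective, with Jacobian $\gtrsim N|\xi-\eta|$. For a subset $\Sigma$ of the triangle, let $B_\Sigma$ be its contribution to $v^2$. The Hausdorff-Young inequality gives
\begin{equation}\label{HY}
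\|B_\Sigma\|_{L^{q'}_{t,x}}^q\lesssim\iint_\Sigma\frac{|\widehat f(\xi)\widehat f(\eta)|^q}{(N|\xi-\eta|)^{q-1}}\,d\xi\,d\eta,\qquad q\in\{\tfrac32,2\}.
\end{equation}
Take a Whitney decomposition of the triangle into dyadic squares $J\times J'$. By \eqref{HY} and \eqref{BV}, the union $\Sigma$ of the squares with $\max(c_J,c_{J'})\le\sigma$ satisfies $N^{1/2}\|B_\Sigma\|_{L^3}^{3/2}\lesssim\sigma^{1/2}$. There are only $O(\sigma^{-5/2})$ other squares. Fixing $\sigma$ small, we find a square with $N\|v_Jv_{J'}\|_{L^3}^3\gtrsim1$, where $v_J=\one_J(D)v$. Now $\|v_Jv_{J'}\|_{L^2}^2\lesssim(N|J|)^{-1}$ by \eqref{HY}, and $\|v_{J'}\|_{L^\infty}\lesssim|J|^{1/2}$. Therefore $|v_J(t_n,x_n)|\gtrsim|J|^{1/2}$ at some point.

Write $J=\lambda_n^{-1}[m_n,m_n+1)$, with $m_n$ a positive integer, and pass to a subsequence. If $m_n\to\infty$, we obtain a frame of type (III) with $\xi_n=m_n/\lambda_n$. If $m_n$ is constant and $\lambda_n\to\infty$, we obtain type (II). Otherwise $J$ is constant and we obtain type (I). In each case $G_n^{-1}f_n$ correlates with a fixed unit vector.
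\end{proof}

Let $\Pi_n=\one_{|D|\le\lambda_n^{1/2}}$. The \emph{profile} associated with a frame and with $\phi\in L^2$ is the real-valued sequence
\[
\phi_n=G_n\phi\quad\text{(I)},\qquad \phi_n=G_n\Pi_n\phi\quad\text{(II)},\qquad\phi_n=2\Re(G_n\Pi_n\phi)\quad\text{(III)}.
\]
Here $\phi$ is real in types (I) and (II), and $\phi\in H^{1/2}$ in type (I). In types (II) and (III) we have $\|\phi_n\|_{H^{1/2}}\lesssim\|\phi\|_{L^2}$. By Lemma \ref{frames}(a) and density, $V(t)\phi_n$ is carried by the frame.

\begin{teo}[Linear profile decomposition]\label{profile}
Let $(f_n)$ be real-valued and bounded in $H^{1/2}$. Along a subsequence there are finitely or countably many profiles $\phi_n^j$, in pairwise orthogonal frames, such that $(G_n^j)^{-1}f_n\rightharpoonup\phi^j$ and
\[
f_n=\sum_{j\le J}\phi_n^j+r_n^J,\qquad\lim_{J}\limsup_{n\to\infty}\|V(t)r_n^J\|_{S(\R)}=0,\qquad\sum_j\limsup_{n\to\infty}\|\phi_n^j\|_{H^{1/2}}^2<\infty .
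\]
\end{teo}

\begin{proof}
Put $r_n^0=f_n$, and suppose that $(G_n^j)^{-1}r_n^{J-1}\rightharpoonup0$ for $j<J$. After an extraction, let $\eps_J=\lim\|V(t)r_n^{J-1}\|_S$. If $\eps_J=0$ we stop. Otherwise Lemma \ref{inverse} gives a frame and a nonzero weak limit $\phi^J$ of $(G_n^J)^{-1}r_n^{J-1}$. By Lemma \ref{frames}(b), this frame is orthogonal to the earlier ones, for otherwise $\phi^J$ would vanish. By the same lemma, $r_n^J=r_n^{J-1}-\phi_n^J$ satisfies $(G_n^j)^{-1}r_n^J\rightharpoonup0$ for $j\le J$, and $(G_n^J)^{-1}f_n\rightharpoonup\phi^J$.

Next, $\langle(1+L)\phi_n^J,r_n^J\rangle\to0$. In type (I) this is weak convergence in $H^{1/2}$. In the other types it follows from $\|L\phi_n^J-\ell(\xi_n^J)\phi_n^J\|_{L^2}\to0$. Since $\langle(1+L)f,f\rangle\sim\|f\|_{H^{1/2}}^2$, the remainders are asymptotically bounded uniformly in $J$, and the series in the statement converges. In particular $\|\phi^J\|_{L^2}\to0$, so $\eps_J\to0$ by Lemma \ref{inverse}. A diagonal extraction completes the proof.
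\end{proof}

\subsection{Nonlinear profiles}

The profiles of types (II) and (III) are governed by
\begin{align}
\partial_sU-\tfrac13\partial_y^3U+\partial_y(U^5)&=0,\qquad U\text{ real},\label{KdV}\\
i\partial_sU+\partial_y^2U-10\kappa|U|^4U&=0,\qquad\kappa>0 .\label{NLS}
\end{align}
Both equations are defocusing and mass-critical.

\begin{teo}[Dodson \cite{DKdV,DNLS}; see also \cite{KKSV}]\label{dodson}
For data in $L^2(\R)$, the solutions of \eqref{KdV} and \eqref{NLS} are global and scatter in $L^2$ in both time directions. They are bounded in $L^5_yL^{10}_s(\R^2)$ and in $L^5_sL^{10}_y(\R^2)$, respectively, by constants depending only on the mass and on $\kappa$.
\end{teo}

We also use the standard facts that \eqref{KdV} propagates $H^\infty$ regularity and that \eqref{NLS} preserves the Schwartz class.

\begin{prop}\label{nlprofile}
Let $\phi_n$ be a profile. If it has type (I), assume that $\limsup\A[\phi_n]<A_c$. Then the solutions $v_n$ of \eqref{gILW} with $v_n(0)=\phi_n$ are bounded in $X^{1/2}(\R)$ for large $n$, and they are carried by the frame.
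\end{prop}

\begin{proof}
By \eqref{apriori}, a bound in $S(\R)$ implies the bound in $X^{1/2}(\R)$.

\underline{Step 1}: \emph{Type (I).} The bound holds by the definition of $A_c$. If $t_n\equiv0$, the $v_n$ are translates of a single solution. If $t_n\to\pm\infty$, set $w_n=v_n(\cdot+t_n,\cdot+x_n)$. By Corollary \ref{quiet}, $w_n(\mp T)$ is arbitrarily close to $V(\mp T)\phi$ in $L^2$ when $T$ is large and $|t_n|>T$. Proposition \ref{stab} shows that $(w_n)$ is Cauchy in $S(\R)$. Hence $v_n$ is carried by the frame.

\underline{Step 2}: \emph{Types (II) and (III), with $t_n=0$ and $\phi\in\mathcal D$.} We prove the claim with a bound that depends only on $\|\phi\|_{L^2}$ and $\lim\xi_n$. In type (III) we allow a constant depending on $n$ to be added to the phase $\theta$; this does not affect the argument. Fix $T$ and let $I_n=[-T\tau_n,T\tau_n]$.

In type (II), let $U$ solve \eqref{KdV} with datum $\phi$, and put $\tilde v_n=\lambda_n^{-1/2}U(s,y)$. Since $|\omega(\xi)-\xi^3/3|\lesssim|\xi|^5$, this function solves \eqref{gILW} up to an error that is $o(1)$ in $L^1_tH^1_x(I_n)$. Moreover,
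\[
\|P_1(\tilde v_n^5)\|_{L^1_xL^2_t}\lesssim\|U\|^5_{L^5_yL^{10}_s},\qquad\|(1-P_1)\partial_x(\tilde v_n^5)\|_{L^1_tH^1_x(I_n)}\to0 .
\]

In type (III), put $\rho_n=\lambda_n\xi_n$ and $\kappa_n=\tau_n\xi_n\lambda_n^{-2}=2\xi_n/\omega''(\xi_n)$. Then $\kappa_n$ has a positive finite limit $\kappa$. Let $U$ solve \eqref{NLS} with datum $\phi$. We have
\[
\big(2\Re(e^{i\theta}U)\big)^5=2\Re\big(10e^{i\theta}|U|^4U+e^{3i\theta}W_3+e^{5i\theta}W_5\big),\qquad W_3=5|U|^2U^3,\quad W_5=U^5 .
\]
For any function $W(s,y)$,
\[
(\partial_t+\partial_xL)(e^{ij\theta}W)=\tau_n^{-1}e^{ij\theta}(\partial_s+i\Omega_{n,j}(D))W,
\]
where
\[
\Omega_{n,j}(\eta)=\tau_n\big[\omega(j\xi_n+\eta/\lambda_n)-j\omega(\xi_n)-\omega'(\xi_n)\eta/\lambda_n\big].
\]
Lemma \ref{symbol} and Taylor's formula give
\[
\Omega_{n,1}(\eta)=\eta^2+O(\rho_n^{-1}|\eta|^3),\qquad\Omega_{n,j}(\eta)=d_{n,j}+O(\rho_n\langle\eta\rangle^3)\quad(j=3,5),
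\]
with $d_{n,j}=j\tau_n\xi_n(\ell(j\xi_n)-\ell(\xi_n))\sim\rho_n^2$. Define
\[
\tilde v_n=2\lambda_n^{-1/2}\Re\Big(e^{i\theta}U-\sum_{j=3,5}\frac{j\kappa_n}{d_{n,j}}e^{ij\theta}W_j\Big).
\]
When this is inserted into \eqref{gILW}, the leading part of the first harmonic cancels by \eqref{NLS}. The leading parts of the third and fifth harmonics cancel by the choice of the correction. What remains is a finite sum of terms $\tau_n^{-1}\lambda_n^{-1/2}e^{ij\theta}W(s,y)$, with $W=o(1)$ in $C([-T,T];H^1_y)$. The error is again $o(1)$ in $L^1_tH^1_x(I_n)$. In addition,
\[
\|\partial_x(\tilde v_n^5)\|_{L^1_tH^1_x(I_n)}\lesssim\|U\|_{L^5_sL^{10}_y}^5+o(1).
\]

In both types, \eqref{lin} and Theorem \ref{dodson} give $\limsup\|\tilde v_n\|_{X^{1/2}(I_n)}\le C(\|\phi\|_{L^2})$, independently of $T$. By Proposition \ref{stab}, $v_n-\tilde v_n\to0$ in $X^0(I_n)\cap S(I_n)$. The sequence $\one_{I_n}\tilde v_n$ is carried by the frame. In type (II) this follows from the scale invariance of $S$, and in type (III) from the Schwartz decay of $U$.

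It remains to treat $|t|\ge T\tau_n$. Given $\eps>0$, choose $\psi^\pm\in\mathcal D$ within $\eps$ of the scattering states of $U$, and let $\psi_n^\pm$ be the associated profiles. For $T$ large and then $n$ large, \eqref{framewave} and Lemma \ref{frames}(a) give
\[
\|v_n(\pm T\tau_n)-V(\pm T\tau_n)\psi_n^\pm\|_{L^2}+\|V(t)\psi_n^\pm\|_{S(\R\setminus I_n)}\lesssim\eps .
\]
All of these functions are bounded in $H^{1/2}$. By \eqref{interp} and Corollary \ref{quiet}, $\limsup_n\|v_n\|_{S(\R\setminus I_n)}$ tends to zero as $T\to\infty$. This proves the claim.

\underline{Step 3}: \emph{Types (II) and (III) in general.} Let $\eps>0$. We choose times $t_n'$ such that $(t_n'-t_n)/\tau_n$ has a finite limit $s_0$ and
\[
\limsup\|v_n(t_n')-V(t_n')\phi_n\|_{L^2}\le\eps.
\]
If $t_n/\tau_n$ is bounded, take $t_n'=0$. If $t_n/\tau_n\to\pm\infty$, take $t_n'=t_n\mp T\tau_n$ with $T$ large and apply Corollary \ref{quiet}.

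Choose $\psi\in\mathcal D$ within $\eps$ of $e^{-is_0\Omega(D)}\phi$. By \eqref{framewave}, $v_n(t_n')$ is within $O(\eps)$ in $L^2$ of the datum of Step 2 built from $\psi$ and centered at $x_n+\omega'(\xi_n)(t_n'-t_n)$. The solutions with these data at time $t'_n$ are carried by the original frame, and their bound does not depend on $\eps$. Proposition \ref{stab} shows that they approximate $v_n$ arbitrarily well in $S(\R)$ as $\eps\to0$.
\end{proof}

\subsection{Compactness}

\begin{lem}\label{PS}
Suppose that $A_c<\infty$. Let $u_n$ be global solutions with $\limsup\A[u_n]\le A_c$, such that both $\|u_n\|_{S(\R_+)}$ and $\|u_n\|_{S(\R_-)}$ tend to infinity (the value $\infty$ is allowed). Then there are $x_n\in\R$ such that $u_n(0,\cdot+x_n)$ has a subsequence converging in $L^2$.
\end{lem}

\begin{proof}
We may assume that $M[u_n]$ and $E[u_n]$ converge. Apply Theorem \ref{profile} to $u_n(0)$. Every profile of type (I) satisfies
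\[
M[\phi^j]\le\lim M[u_n],\qquad\limsup E[\phi_n^j]\le\lim E[u_n].
\]
This is weak lower semicontinuity, combined, when $|t_n^j|\to\infty$, with the decay of $\|V(t)\phi^j\|_{L^{k+2}}$.

\underline{Case 1}: every profile of type (I) has $M[\phi^j]<\lim M[u_n]$. Then Proposition \ref{nlprofile} applies to all profiles and gives solutions $v_n^j$. Set
\[
\tilde u_n^J=\sum_{j\le J}v_n^j+V(t)r_n^J=V(t)u_n(0)+\sum_{j\le J}\big(v_n^j-V(t)\phi_n^j\big),\qquad F_n^J=(\tilde u_n^J)^p-\sum_{j\le J}(v_n^j)^p .
\]
The function $\tilde u_n^J$ solves \eqref{gILW} with error $\partial_xF_n^J$, and $\tilde u_n^J(0)=u_n(0)$. Corollary \ref{small} applies to all but finitely many profiles. By the second formula for $\tilde u_n^J$ and by \eqref{prod}, there is $B$ independent of $J$ such that
\[
\limsup_n\big(\|\tilde u_n^J\|_{X^{1/2}(\R)}+[F_n^J]_1\big)\le B.
\]
H\"older's inequality gives
\[
\|F_n^J\|_{L^1_xL^2_t}\le C(B)\|V(t)r_n^J\|_S+C(J)\sum_{i<j\le J}\|v_n^iv_n^j\|_{L^{p/2}_xL^p_t}.
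\]
By Lemma \ref{frames}(c), this is as small as we please for $J$ large and then $n$ large. Proposition \ref{stab} now bounds $\|u_n\|_{S(\R)}$, which contradicts the hypothesis.

\underline{Case 2}: some profile $\phi_n$ of type (I) has $M[\phi]=\lim M[u_n]$. Then $\|u_n(0)-\phi_n\|_{L^2}\to0$. If $t_n\to\pm\infty$, then $\|V(t)u_n(0)\|_{S(\R_\mp)}\to0$ by \eqref{interp}, and Corollary \ref{quiet} again contradicts the hypothesis. So $t_n\equiv0$, and $u_n(0,\cdot+x_n)\to\phi$ in $L^2$.
\end{proof}

\subsection{The critical solution}

\begin{proof}[Proof of Proposition \ref{critical}]
Choose solutions with $\A[u_n]\le A_c+1/n$ and $\|u_n\|_{S(\R)}\ge n$. After a translation in time, they satisfy the hypotheses of Lemma \ref{PS}. Let $u_c$ be the solution whose datum is the limit given by that lemma. Then $\A[u_c]\le A_c$. Moreover $\|u_c\|_{S(\R_\pm)}=\infty$, since otherwise \eqref{apriori} and Proposition \ref{stab} would bound $\|u_n\|_{S(\R_\pm)}$. In particular $u_c\ne0$.

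Lemma \ref{PS} now applies to $u_c(\cdot+t_n)$ for every sequence $t_n$. It follows that there is $R_0$ such that, at each time, some interval of length $2R_0$ contains half of the mass of $u_c$. H\"older's inequality gives \eqref{loc}.
\end{proof}

\section{The finite depth operators}\label{s5}

The difference between the group velocity $\omega'$ and the phase velocity $\ell$ is
\begin{equation}\label{gamma}
\gamma(\xi)=\xi\ell'(\xi)=\ell(\xi)+1-\frac{\xi^2}{\sinh^2\xi}.
\end{equation}
We put $\Gamma=\gamma(D)$. By Lemma \ref{symbol},
\begin{equation}\label{slope}
0\le\gamma'\le2\ell'\le2\qquad\text{on }[0,\infty).
\end{equation}

\subsection{A convexity inequality}

The next lemma is the analogue for $\Gamma$ of the pointwise inequality in \cite{CC}.

\begin{lem}\label{convex}
If $f\in H^\infty$ is real-valued, then $f^p\,\Gamma f\ge\frac1{p+1}\Gamma(f^{p+1})$ pointwise.
\end{lem}

\begin{proof}
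The function $\xi/\sinh\xi$ is the Fourier transform of the probability density $\nu=\frac\pi4\operatorname{sech}^2(\frac{\pi x}2)$. Likewise, $\pi^2n^2/(\xi^2+\pi^2n^2)$ is that of $\mu_n=\frac{\pi n}2e^{-\pi n|x|}$. By \eqref{series} and \eqref{gamma},
\[
\Gamma f=(f-\nu*\nu*f)+2\sum_{n\ge1}(f-\mu_n*f),
\]
and the series converges uniformly. Since $p+1$ is even, $a^p(a-b)\ge(a^{p+1}-b^{p+1})/(p+1)$ for all real $a,b$. We apply this to each term.
\end{proof}

\subsection{Commutators}

Fix a real $\varphi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$. For $R\ge1$ and $y\in\R$, let
\[
\varphi_y(x)=\varphi\Big(\frac{x-y}R\Big),\qquad\Psi_y(x)=\int_{-\infty}^x\varphi_y^2\,dx' .
\]

\begin{lem}\label{commutators}
The operators
\[
[L,\varphi_y],\qquad[\Gamma,\varphi_y],\qquad[\partial_xL,\Psi_y]-\varphi_y^2(L+\Gamma),\qquad\partial_x[L,\Psi_y]-\varphi_y^2\Gamma
\]
have norm $O(R^{-1})$ on $L^2$ and on $H^{1/2}$, uniformly in $y$. Moreover,
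\begin{equation}\label{average}
\int\Big(\|\varphi_yf\|_{H^{1/2}}^2+\|[L,\varphi_y]f\|_{L^2}^2\Big)\frac{dy}R\lesssim\|f\|_{H^{1/2}}^2 .
\end{equation}
\end{lem}

\begin{proof}
On the Fourier side, each operator has a kernel $\frac1{2\pi}b(\xi,\eta)\widehat\chi(\xi-\eta)$, where $\chi$ is $\varphi_y$ or $\varphi_y^2$. The four symbols $b$ are
\[
\ell(\xi)-\ell(\eta),\qquad\gamma(\xi)-\gamma(\eta),\qquad\frac{\omega(\xi)-\omega(\eta)}{\xi-\eta}-\omega'(\eta),\qquad\xi\,\frac{\ell(\xi)-\ell(\eta)}{\xi-\eta}-\gamma(\eta).
\]
The last two are equal, because $\omega=\xi\ell$. Since $\ell'$, $\gamma'$ and $\omega''$ are bounded, $|b|\lesssim|\xi-\eta|$ in each case. The operator bounds follow from Young's inequality and from $\int\langle\zeta\rangle^{1/2}|\zeta||\widehat\chi(\zeta)|\,d\zeta\lesssim R^{-1}$.

By Plancherel's theorem in $y$, the left side of \eqref{average} is at most
\[
\frac CR\iint\big(\langle\xi\rangle+|\xi-\eta|^2\big)|\widehat{\varphi_0}(\xi-\eta)|^2|\widehat f(\eta)|^2\,d\xi\,d\eta\lesssim\|f\|_{H^{1/2}}^2 .\qedhere
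\]
\end{proof}

\section{Monotonicity formula}\label{s6}

Let $\beta=k/(k+2)$. For real-valued $v\in H^1$ and $F\in L^2$, define
\begin{align*}
M_0&=\|v\|_{L^2}^2,& J_0&=\langle(L+\Gamma)v,v\rangle+(1+\beta)\langle F,v\rangle,\\
E_0&=\tfrac12\langle Lv,v\rangle+\tfrac12(1-\beta)\langle F,v\rangle,& K_0&=\tfrac12\langle Lv+F,\ Lv+F+\Gamma v\rangle .\end{align*}
When $v=u(t)$ and $F=u^p(t)$, the ratios $J_0/M_0$ and $K_0/E_0$ are formally the velocities of the centers of mass and energy. We keep $F$ independent of $v$ because this simplifies the localization.

\begin{teo}[Monotonicity formula]\label{mono}
For all such $v$ and $F$,
\[
2(M_0K_0-E_0J_0)\ge\beta^2\langle F,v\rangle^2+\beta M_0\langle F,\Gamma v\rangle .
\]
\end{teo}

\begin{proof}
We may assume $v\ne0$. Put $W=Lv+F$ and $P=\langle F,v\rangle$. Let $\mathbf w$, $\mathbf l$ and $\mathbf g$ be the components of $W$, $Lv$ and $\Gamma v$ orthogonal to $v$. We have
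\[
2E_0=\langle W,v\rangle-\beta P,\qquad J_0=\langle W,v\rangle+\langle\Gamma v,v\rangle+\beta P,
\]
and therefore
\[
2(M_0K_0-E_0J_0)=M_0\langle\mathbf w,\mathbf w+\mathbf g\rangle+\beta P\langle\Gamma v,v\rangle+\beta^2P^2 .
\]
The component of $F$ orthogonal to $v$ is $\mathbf w-\mathbf l$. Hence $P\langle\Gamma v,v\rangle=M_0\langle F,\Gamma v\rangle-M_0\langle\mathbf w-\mathbf l,\mathbf g\rangle$. It thus suffices to prove that
\begin{equation}\label{form}
\|\mathbf w\|_{L^2}^2+(1-\beta)\langle\mathbf w,\mathbf g\rangle+\beta\langle\mathbf l,\mathbf g\rangle\ge0 .
\end{equation}

Let $d\mu=|\widehat v|^2d\xi/2\pi$. The symbols $\ell$ and $\gamma$ are even, so \eqref{slope} gives
\[
M_0\langle\mathbf l,\mathbf g\rangle=\frac12\iint(\ell(\xi)-\ell(\eta))(\gamma(\xi)-\gamma(\eta))\,d\mu\,d\mu\ge\frac14\iint(\gamma(\xi)-\gamma(\eta))^2\,d\mu\,d\mu=\frac{M_0}2\|\mathbf g\|_{L^2}^2 .
\]
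Since $2/3\le\beta<1$, we have $(1-\beta)^2\le2\beta$. Then \eqref{form} follows from Cauchy-Schwarz.
\end{proof}

\section{Rigidity}\label{s7}

In this section $u$ is a global solution, and implicit constants depend on $\A[u]$. We prove the following estimate.

\begin{prop}\label{morawetz}
For all $T>0$ and $R\ge1$,
\[
\int_0^T\!\!\int_\R\Big(\int_\R\varphi_y^2\,u^{k+2}\,dx\Big)^2\,\frac{dy}R\,dt\lesssim R+\frac TR .
\]
\end{prop}

By Theorem \ref{gwp} and Fatou's lemma, we may assume that $u\in C(\R;H^\infty)$.

\subsection{Localized interaction functional}

As in \cite{DKdV,KK,CLS}, we average over translates of a cutoff. Let $e=\frac12uLu+\frac1{p+1}u^{p+1}$ be the energy density, and define the following functions of $(t,y)$:
\begin{gather*}
\mathsf M=\int\varphi_y^2u^2\,dx,\qquad\mathsf E=\int\varphi_y^2e\,dx,\qquad\mathcal E=\int\Psi_ye\,dx,\\
\mathsf J=\partial_t\int\Psi_yu^2\,dx,\qquad\mathsf K=\partial_t\mathcal E .
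\end{gather*}
The interaction functional is
\[
Z_R(t)=\int\mathsf M\,\mathcal E\,\frac{dy}R .
\]
Multiplication by $\Psi_y$ has norm $O(R)$ on $L^2$ and on $H^1$, and hence on $H^{1/2}$. Thus $|\mathcal E|\lesssim R$ and $|Z_R|\lesssim R$.

We have $\partial_t\mathsf M=-\partial_y\mathsf J$ and $\partial_y\mathcal E=-\mathsf E$. By conservation of mass, $\mathsf J\to0$ as $y\to\pm\infty$. An integration by parts in $y$ gives
\begin{equation}\label{Zprime}
Z_R'(t)=\int(\mathsf M\mathsf K-\mathsf E\mathsf J)\,\frac{dy}R .
\end{equation}

\subsection{Error estimates}

Let $M_0,E_0,J_0,K_0$ be the quantities of Section \ref{s6} for $v=\varphi_yu$ and $F=\varphi_yu^p$. In particular $M_0=\mathsf M$.

\begin{lem}\label{errors}
Uniformly in $t$ and $y$,
\[
|\mathsf E-E_0|+|\mathsf J-J_0|+|\mathsf K-K_0|\lesssim R^{-1},\qquad\langle F,\Gamma v\rangle\ge-CR^{-1}.
\]
Furthermore, $\int(\mathsf M+|\mathsf E|+|J_0|)\,\frac{dy}R\lesssim1$.
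\end{lem}

\begin{proof}
Since $\frac{1-\beta}2=\frac1{p+1}$ and $1+\beta=\frac{2p}{p+1}$, we have
\[
\mathsf E=E_0-\tfrac12\langle v,[L,\varphi_y]u\rangle,\qquad\mathsf J=\langle[\partial_xL,\Psi_y]u,u\rangle+(1+\beta)\langle F,v\rangle .
\]
Lemma \ref{commutators} gives the bounds for $\mathsf E-E_0$ and $\mathsf J-J_0$. The integrated bound follows from \eqref{average} and $\int\langle F,v\rangle\,\frac{dy}R\lesssim1$.

Let $w=Lu+u^p$, so that $\partial_tu=-\partial_xw$. Then
\[
\mathsf K=\big\langle\Psi_yw+\tfrac12[L,\Psi_y]u,\,-\partial_xw\big\rangle=\tfrac12\|\varphi_yw\|_{L^2}^2+\tfrac12\langle\partial_x[L,\Psi_y]u,w\rangle .
\]
The functions $w$, $Lv$, $\Gamma v$ and $F$ are bounded in $H^{-1/2}$. By Lemma \ref{commutators}, the last term therefore equals $\frac12\langle\varphi_y\Gamma u,\varphi_yw\rangle+O(R^{-1})$. By the same lemma, $\varphi_yw-(Lv+F)$ and $\varphi_y\Gamma u-\Gamma v$ are $O(R^{-1})$ in $H^{1/2}$. Hence $\mathsf K=K_0+O(R^{-1})$.

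The remaining bound is the counterpart of the localized positivity obtained for $|D|^\alpha$ in \cite{CLS}. By Lemmas \ref{commutators} and \ref{convex},
\[
\langle F,\Gamma v\rangle=\int\varphi_y^2u^p\,\Gamma u\,dx+O(R^{-1})\ge\frac1{p+1}\int u^{p+1}\,\Gamma(\varphi_y^2)\,dx-CR^{-1}.
\]
Finally, $\|\Gamma(\varphi_y^2)\|_{L^\infty}\lesssim R^{-1}$, because $|\gamma(\xi)|\le|\xi|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{morawetz}]
Write $\mathsf E\mathsf J-E_0J_0=\mathsf E(\mathsf J-J_0)+(\mathsf E-E_0)J_0$. By \eqref{Zprime}, Lemma \ref{errors} and Theorem \ref{mono},
\[
Z_R'(t)\ge\int(M_0K_0-E_0J_0)\,\frac{dy}R-\frac CR\ge\frac{\beta^2}2\int\langle F,v\rangle^2\,\frac{dy}R-\frac {C'}R .
\]
Here $\langle F,v\rangle=\int\varphi_y^2u^{k+2}\,dx$. We integrate over $[0,T]$ and use $|Z_R|\lesssim R$.
\end{proof}

\subsection{Closure}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $A_c<\infty$. Let $u_c$ be the solution given by Proposition \ref{critical}, and let $c>0$ be the infimum in \eqref{loc}. If $R\ge2R_0$ and $|y-x(t)|\le R/2$, then $\varphi_y=1$ on $|x-x(t)|\le R_0$. Hence $\int\varphi_y^2u_c^{k+2}\,dx\ge c$ for all such $y$. Proposition \ref{morawetz} with $T=R^2$ gives $c^2R^2\lesssim R$, which fails for large $R$.

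Therefore $A_c=\infty$. This is the asserted spacetime bound, and scattering follows from Theorem \ref{gwp}.
\end{proof}

\end{document}
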